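\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{theorem}[Proposition]{Theorem}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}{Theorem}

\newcommand{\C}{\mathcal{C}}
\newcommand{\oC}{\overline{\C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XD}{X_\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Jac}{Jac}

\title{Generalised Harnack curves with several hyperbolic nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lang proved that a generalised Harnack curve with one hyperbolic node has the topological type of a tropical Harnack curve. We show that the same statement for $\delta$ hyperbolic nodes holds in all toric surfaces if and only if $\delta\le 2$. For arbitrary $\delta$, it holds up to triple point moves and direct tangency moves, and no move is needed when at least $\delta-1$ real arcs or ovals cross themselves. In general, the exact classification is subject to Mn\"ev universality, already for rational curves in the projective plane.
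\end{abstract}

\section*{Introduction}

A generalised Harnack curve is a parametrised real curve in a toric surface $\XD$ whose logarithmic Gauss map is totally real \cite{La}. The smooth ones are the simple Harnack curves, and Mikhalkin \cite{Mi} proved that their position with respect to the toric divisors depends only on $\Delta$. Simple Harnack curves with solitary nodes, and their moduli, are described in \cite{MR,KO,Ol}. See also \cite{Pa} for rational curves of submaximal quantum index.

The main theorem of \cite{La} concerns curves with a single hyperbolic node. Such a curve has the topological type of a tropical Harnack curve, namely its spine, and the types are therefore indexed by the smooth vertices of $\Delta$. We know of no earlier classification of topological types for two or more hyperbolic nodes. The natural extension would say that the type is tropical for any number $\delta$ of hyperbolic nodes. We determine how much of this is true.

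In Theorem \ref{thm:moves}, we prove for every $\Delta$ and every $\delta$ that the type is that of a spine up to two local moves, and we give a condition under which no move occurs. In Theorem \ref{thm:two}, we deduce that for $\delta\le2$ the types of algebraic and tropical Harnack curves are the same. This range is optimal: Theorem \ref{thm:three} provides a non-tropical type for each $\delta\ge3$. Finally, Theorem \ref{thm:univ} shows that the curves of one type can form an arbitrarily complicated space, and that recognising the types is complete for the existential theory of the reals.

Our main tool, introduced in Section \ref{sec:coa}, is a convex function on the lifted coamoeba of \cite{MO,La}. For simple Harnack curves it is the Legendre dual of the Ronkin function, and its Monge--Amp\`ere equation is known from \cite{PR,MR,KOS}, see also \cite{Kri}. Its values at lattice points are the coordinates of \cite{KO,Ol}. In Section \ref{sec:trop}, we use it to define a parametrised version of the spine of \cite{PR}. We also set up a real version of the usual lifting of tropical trees \cite{Sp}. The main theorems are stated and proved in Section \ref{sec:main}. The last one rests on Mn\"ev's theorem, and on the idea of encoding a line by a pair of disjoint convex sets, as in \cite{KLR}.

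\section{Setting}

\subsection{Generalised Harnack curves}

Let $\Delta$ be a convex lattice polygon with non-empty interior, with $b_\Delta$ boundary and $g_\Delta$ interior lattice points. Let $\oC$ be a connected smooth projective real curve of genus $g$. We consider real maps $\phi=(z,w):\oC\to\XD$ that are birational onto a curve with Newton polygon $\Delta$. The \textbf{cogenus} is $g_\Delta-g$. Put $\C=\phi^{-1}((\CC^*)^2)$ and $\C_\infty=\oC\setminus\C$. The map $\phi$ is a \textbf{generalised Harnack curve} if $\gamma=[-d\log w:d\log z]$ satisfies $\gamma^{-1}(\R P^1)=\R\oC$. In that case $\C_\infty$ is real and $\gamma$ has no real ramification point. For any $\phi$, we have $\deg\gamma\le 2g-2+\#\C_\infty$, with equality exactly when $\phi$ immerses $\C$.

\begin{Definition}
A generalised Harnack curve is \textbf{admissible} if it is an immersion, its image meets the toric boundary in $b_\Delta$ distinct points, and $\phi^{-1}(\R\XD)=\R\oC$. It is \textbf{$\delta$-nodal} if moreover its singular points are exactly $\delta$ hyperbolic nodes.
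\end{Definition}

The \textbf{type} $\Top(\phi)$ is the pair $(\R\XD,\R\phi(\oC))$, up to homeomorphisms preserving each toric divisor. A \textbf{component} always means a connected component of $\R\C$, that is, an arc or an oval.

\subsection{Tropical Harnack curves}

A \textbf{nodal tropical curve} is a map $h:C\to\R^2$ from a connected trivalent graph with unbounded edges, affine on the edges, with two properties. At each vertex, the three primitive outgoing directions sum to zero and generate $\Z^2$. The only multiple points are transversal crossings of two open edges. The curve has Newton polygon $\Delta$ if its ends are directed by the outer normals of the $b_\Delta$ primitive segments of $\partial\Delta$. It is then dual to a subdivision of $\Delta$ into unimodular triangles and parallelograms. The total area of the parallelograms is the cogenus $g_\Delta-b_1(C)$.

Thicken $h$ to an immersed ribbon. Each boundary path of the ribbon always turns to the same side. The curve is \textbf{Harnack} if these paths can be placed in the four quadrants of $(\R^*)^2$, in logarithmic coordinates, so that the quadrants of the two sides of any edge with primitive direction $(a,b)$ differ by $((-1)^a,(-1)^b)$. The resulting type is $\Top(h)$. See \cite[\S3.2]{La} for the equivalence with the original definition. We will use \cite[Theorem 3]{La} in the following form, given by its proof.

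\begin{theorem}[Lang]\label{thm:lang}
For every nodal tropical Harnack curve $h:C\to\R^2$, there is an immersed generalised Harnack curve of genus $b_1(C)$, with the same Newton polygon and of type $\Top(h)$.
\end{theorem}

\section{Lifted coamoebas and first properties}\label{sec:coa}

Let $\phi$ be admissible and let $J$ be the rotation by $\pi/2$. Write $\log\phi=x+i\pi y$ and $\theta=Jy\in\R^2/2\Z^2$. Complex conjugation sends $(x,\theta)$ to $(x,-\theta)$. In a holomorphic coordinate $\xi=\xi_1+i\xi_2$, the Cauchy--Riemann equations read $\pi\partial_1\theta=-J\partial_2x$ and $\pi\partial_2\theta=J\partial_1x$. Hence the form $\langle x,d\theta\rangle$ is closed and
\begin{equation}\label{eq:jac}
\pi\langle dx,d\theta\rangle=\Jac\cdot|d\xi|^2,\qquad \Jac:=\det(\partial_1x,\partial_2x).
\end{equation}
The Jacobian vanishes exactly where $\gamma$ is real. Therefore $S^\circ:=\{\Jac>0\}$ is one of the two halves of $\oC\setminus\R\oC$, and $\chi(S^\circ)=1-g$. On $S^\circ$, the map $\theta$ is a local diffeomorphism omitting the lattice points, and we use it to pull back the flat structure. The local primitives $u$ of $\langle x,d\theta\rangle$ satisfy
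\begin{equation}\label{eq:MA}
\nabla u=x,\qquad D^2u>0,\qquad \det D^2u=\pi^2 .
\end{equation}
The gradient of $u$ is single-valued, although $u$ need not be.

\begin{Proposition}\label{prop:S}
The completion $S$ of $S^\circ$ is a compact surface with polygonal boundary. It is obtained by adding a finite set $\Lambda=\theta^{-1}(\Z^2)$ of vertices and $b_\Delta$ open boundary edges.
\begin{itemize}
\item[a)] The vertices $\alpha$ correspond to the components, and $\theta(\alpha)$ records the quadrant. The directions from $\alpha$ into $S^\circ$ correspond to the points of the locally convex curve $x(\alpha)$, through its outer normal. In particular, the angle at $\alpha$ is the total curvature of $x(\alpha)$.
\item[b)] The boundary edges correspond to the points of $\C_\infty$. They are translates of the primitive segments of $\partial\Delta$, with the same outer normals.
\item[c)] The function $u$ extends continuously to $S$. Along a boundary edge with vector $(a,b)$ it is affine, and its increment is the value of $\log|z^aw^b|$ at the corresponding point of $\C_\infty$. Its outward normal derivative tends to $+\infty$ at the open edge.
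\item[d)] The derivative of $u$ at $\alpha$ in the direction of angle $\vt$ is the support function $\sigma_\alpha(\vt)$ of $x(\alpha)$. It is continuous up to the boundary directions and satisfies, wherever defined,
\begin{equation}\label{eq:width}
\sigma_\alpha+\sigma_\alpha''>0,\qquad \sigma_\alpha(\vt)+\sigma_\alpha(\vt+\pi)>0 .
\end{equation}
\end{itemize}
\end{Proposition}

\begin{proof}
Near a point of a component $\alpha$, take a real coordinate with $S^\circ=\{\xi_2>0\}$. Then
\[x=x(\xi_1)-\tfrac12\xi_2^2x''(\xi_1)+O(\xi_2^4),\qquad \theta=\theta(\alpha)+\tfrac1\pi\xi_2Jx'(\xi_1)+O(\xi_2^3).\]
Since $\gamma$ is unramified, $\det(x',x'')\neq0$. This determinant is negative because $\Jac>0$ on $S^\circ$, so $Jx'$ is the outer normal.

Near a point of $\C_\infty$, monomial and sign changes give $w=\rho e^{i\varphi}$, $S^\circ=\{0<\varphi<\pi\}$ and $\log z=k_0+k_1w+\cdots$, with real coefficients and $k_1\ne0$. Then
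\[\pi\theta=\big(-\varphi,\ k_1\rho\sin\varphi\,(1+O(\rho))\big),\qquad u=\text{const}-k_0\varphi/\pi+O(\rho\log\rho).\]

Let $\Sigma$ be the closure of $S^\circ$ in the real oriented blow-up of $\oC$ at $\C_\infty$. By these formulas, $\theta$ extends to an immersion of $\Sigma$ into the real oriented blow-up of $\R^2/2\Z^2$ at its lattice points (compare \cite[Theorem 2]{La}). Components go into the exceptional circles, and the half-circles over $\C_\infty$ go onto primitive segments. Thus $S$ is $\Sigma$ with the closure of each component collapsed. Assertions a) to c) and the value of the derivative in d) can be read from the formulas.

At the end of an arc, $x=O(\log\rho)$ and the normal is within $O(\rho)$ of its limit, whence the continuity of $\sigma_\alpha$. The two quantities in \eqref{eq:width} are the radius of curvature and the width of a half-turn of $x(\alpha)$.
\end{proof}

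\begin{Lemma}\label{lem:emb}
An arc is embedded if and only if its angle is at most $\pi$, and an oval if and only if its angle is $2\pi$. No component has a simple tangency as its only self-intersection. If all components are embedded, then $g=g_\Delta$.
\end{Lemma}

\begin{proof}
A properly embedded locally convex plane curve bounds a convex set, which gives the first assertion. A single simple tangency could be removed by a $C^2$-small perturbation without changing the total curvature, which gives the second.

If all components are embedded, then $S$ has no cone point and its boundary is convex. By Gauss--Bonnet, it is a convex polygon or a flat cylinder with geodesic boundary. The cylinder is excluded because the boundary edges are not all parallel. Hence $S=\Delta$ and $1-g=\chi(S^\circ)=1-g_\Delta$.
\end{proof}

\begin{Lemma}\label{lem:finite}
There are $L,\eps>0$ such that the derivative of $u$ increases by at least $\eps$ along every straight segment of length $L$ in $S^\circ$. Consequently $S^\circ$ has no closed geodesic, and only finitely many segments in $S^\circ$ have both ends in $\Lambda$.
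\end{Lemma}

\begin{proof}
Take $L$ larger than all boundary edges. If no $\eps$ exists, a limit of segments is a straight path of length $L$ along which $u$ is affine. By \eqref{eq:MA}, it lies in $\partial S$. It passes through a vertex, whose angle is $\pi$ since the path is a limit of segments of $S^\circ$. This contradicts \eqref{eq:width}. Along a segment with ends in $\Lambda$, the total increase of the derivative is at most $2\max|\sigma_\alpha|$, so such segments have bounded length.
\end{proof}

Let $c(\phi)\in H^1(S,\Lambda;\R)$ be the class of $du$.

\begin{Lemma}\label{lem:coord}
The real maps of genus $g$ near $\phi$ are admissible and have the same surface $S$. They form a manifold on which $c$ is a local coordinate system.
\end{Lemma}

\begin{proof}
Put $\zeta=\log\phi$. The map $\dot\zeta\mapsto\eta=\det(\dot\zeta,d\zeta)$ identifies the normal bundle of $\phi$ with $K_{\oC}(\C_\infty)$, whose $H^1$ vanishes. Hence the real deformations form a manifold, with tangent space the real sections $\eta$ of this bundle \cite[\S3.4]{Se}. Its dimension is $g-1+b_\Delta$.

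Along a small deformation, $\deg\gamma$ is constant and $\gamma|_{\R\oC}$ remains a covering with $\deg\gamma$ sheets. So $\gamma$ stays totally real. The other conditions of admissibility are open. The immersions of $\Sigma$ vary smoothly and send $\partial\Sigma$ to fixed circles and segments, so they differ by an isotopy. Thus $S$ is constant.

Along a path with ends on $\R\C$, where $\dot\theta=0$, integration by parts gives
\[\frac{d}{dt}\int\langle x,d\theta\rangle=\int\langle\dot x,d\theta\rangle-\langle dx,\dot\theta\rangle=-\frac1\pi\int\operatorname{Im}\eta .\]
If $\dot c=0$, then $\operatorname{Im}\eta$ is the differential of a bounded harmonic function on $S^\circ$ vanishing on $\R\C$. Hence $\eta=0$. Finally, $\dim H^1(S,\Lambda;\R)=\#\Lambda-\chi(S)=g-1+b_\Delta$.
\end{proof}

\section{Tropical constructions}\label{sec:trop}

\subsection{Spines}

A maximal family of non-crossing segments between vertices cuts $S$ into unimodular triangles. Given such a triangulation, let $\hat u$ be the interpolation of $u|_\Lambda$ that is affine on each triangle. The difference $\hat u-u$ is single-valued, non-negative, and zero on $\partial S\cup\Lambda$. Let $C$ be the dual graph, with one unbounded edge for each boundary edge. Define $h:C\to\R^2$ by sending each triangle to the value of $\nabla\hat u$ on it, and each unbounded edge to a ray directed by the outer normal.

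\begin{Proposition}\label{prop:spine}
There is a triangulation for which $\hat u$ is locally convex on $S^\circ$. If $c(\phi)$ avoids finitely many hyperplanes depending only on $S$, then $h$ is a nodal tropical Harnack curve with Newton polygon $\Delta$ and $b_1(C)=g$. We call it a \textbf{spine} of $\phi$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:finite}, there are finitely many triangulations. Choose one minimising $\int_S(\hat u-u)$. Suppose that $\hat u$ is strictly concave across an edge, and consider the quadrilateral formed by the two adjacent triangles. If it is strictly convex, flipping the diagonal decreases the integral. Otherwise its angle at one end $\alpha$ of the edge is at least $\pi$. On the quadrilateral, $u\le\hat u$ lies below an affine function that agrees with $u$ at $\alpha$. This contradicts \eqref{eq:width}.

Next, every non-empty set $Z$ of vertices of $C$ has at least three outgoing edges. Otherwise the sides bounding the corresponding union of triangles, which sum to zero, are parallel to one rational direction. A generic line of this direction never leaves the union and closes up, contrary to Lemma \ref{lem:finite}.

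An edge $e$ of $C$, dual to a segment with vector $m$, is mapped into the line $\langle x,m\rangle=c_e$, where $c_e$ is the value of $c$ on the segment. Suppose that a relation $\sum\lambda_ec_e=0$ holds on all of $H^1(S,\Lambda;\R)$. Then $\sum\lambda_ee$ bounds a $2$-chain. In other words, the $\lambda_e$ are the jumps of a function on the vertices of $C$, extended by $0$ at infinity. A non-zero level set of this function has all its outgoing edges in the support of $\lambda$. So a non-trivial relation among three edges exhibits them as the outgoing edges of a set $Z$. We require $c(\phi)$ to avoid all incidences below that do not hold identically in $c$.

Suppose that $h(v)$ lies on the line of an edge $e$ not adjacent to the vertex $v$. This is a relation between $e$ and two edges at $v$. Adding $v$ to the corresponding set $Z$, or removing it, gives a set with two outgoing edges, which is impossible. It follows that no edge is contracted and no two edges overlap.

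Suppose that three open edges pass through one point $p$. They are the outgoing edges of a set $Z$, and they leave $Z$ towards $p$. By balancing, the vertex of $Z$ farthest from $p$ has an edge moving away from $p$. This is a contradiction, so $h$ is nodal.

The graph $C$ is homotopy equivalent to $S^\circ$, so $b_1(C)=g$. The boundary paths of its ribbon correspond to the vertices $\alpha\in\Lambda$. The quadrants recorded by $\theta(\alpha)$ satisfy the Harnack rule.
\end{proof}

\subsection{Deformation to the spine}

\begin{Proposition}\label{prop:flow}
Let $\phi$ be admissible, with a spine $h$. There is a continuous family $(\phi_t)_{t\ge1}$ of admissible curves with surface $S$, such that $\phi_1=\phi$ and $c(\phi_t)=t\,c(\phi)$. If $u_t$ is normalised by $u_t=tu$ on $\Lambda$, then
\begin{equation}\label{eq:sandwich}
tu\ \le\ (t-1)\hat u+u\ \le\ u_t\ \le\ t\hat u .
\end{equation}
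For large $t$, we have $\Top(\phi_t)=\Top(h)$.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:coord}, the family exists on a maximal interval $[1,T)$. The outer inequalities in \eqref{eq:sandwich} follow from convexity. For $1<s\le t$, the function $u_t-(t-s)\hat u-su$ vanishes on $\partial S\cup\Lambda$. At a negative minimum, we may replace $\hat u$ by a supporting affine function. We then get $D^2u_t\ge sD^2u$, contrary to \eqref{eq:MA}. Letting $s\to1$ proves \eqref{eq:sandwich}.

Suppose that $T<\infty$. We show in three steps that a subsequence of the $\phi_t$, $t\to T$, converges to an admissible curve.

\emph{Step 1: the limit curve.} Along a subsequence, suitably scaled equations of the curves converge to a real polynomial $f\ne0$ supported in $\Delta$. We may also assume that $u_t$ converges to a locally convex function $u_T$ satisfying \eqref{eq:sandwich}. Weak solutions of $\det D^2u=\pi^2$ are stable under locally uniform limits, and in dimension two they are analytic \cite[Chapters 2 and 3]{Fi}. So $(\nabla u_T,\theta)$ defines an immersion $\Phi$ of $S^\circ$ into one irreducible component of $\{f=0\}$.

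We claim that $|\nabla u_T|\to\infty$ at every point of an open boundary edge. Take orthonormal coordinates $(p,q)$ at this point, with $S=\{q\ge0\}$. If the claim fails, $u_T$ has a supporting affine function there. After subtracting it, we have $0\le u_T\le O(q)$. By convexity, $\partial_pu_T=O(q)$ and $\partial_qu_T=O(1)$ on a small rectangle. Since $\partial_p^2u_T\,\partial_q^2u_T\ge\pi^2$, the Cauchy--Schwarz inequality gives $\int\partial_q^2u_T\,dp\ge\text{const}/q$. Integrating in $q$ contradicts $\partial_qu_T=O(1)$.

The tangential derivative of $u_T$ converges to its slope along the edge. Hence, at the boundary edge $e$ with vector $(a,b)$, the map $\Phi$ tends to the point $z^aw^b=\pm\exp(Tc_e)$ of the corresponding divisor. The sign is the same as for $\phi$, so these $b_\Delta$ points are distinct. The Newton polygon of our irreducible component thus has, for each side of $\Delta$, a side with the same outer normal and at least the same length. It fits in a translate of $\Delta$, so comparing perimeters shows that it equals $\Delta$. Therefore $f$ is irreducible with Newton polygon $\Delta$. Let $\psi:D\to\XD$ be the normalisation of the curve it defines.

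\emph{Step 2: the genus.} The lift $\iota:S^\circ\to D\setminus\psi^{-1}(\R\XD)$ of $\Phi$ is a local homeomorphism, and it is proper by Step 1. So it covers a connected component of its target. Suppose that a sequence tends to the midpoint of a boundary edge. Any sequence with the same images tends to the same midpoint, because the points at infinity are distinct. As $\theta$ is injective near this midpoint, the covering has degree one.

By \eqref{eq:jac}, $\Jac$ is positive on $\iota(S^\circ)$ and negative on its conjugate. Hence $\iota(S^\circ)$ is a half of $D\setminus\R D$ minus a finite set $F$. The logarithmic Gauss map of $\psi$ is open, so it is totally real. A point of $F$ would be an end of $S^\circ$ along which $\theta$ and $\nabla u_T$ both converge. It would thus be an interior vertex of $S$ at which opposite directional derivatives of $u_T$ sum to zero. This contradicts $u_T\ge Tu$ and \eqref{eq:width}. So $F=\emptyset$ and $D$ has genus $g$.

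Any stable limit of the maps $\phi_t$ consists of $\psi$ and contracted components, and has arithmetic genus $g$. By stability it is $\psi$ itself.

\emph{Step 3: no cusp.} It remains to exclude a point $p\in\R D$ over the torus with $d\psi(p)=0$. By Hurwitz's theorem, for $t$ near $T$ and every real unit vector $n$, the form $\langle d\log\phi_t,n\rangle$ would vanish near $p$. All its zeros are real. So the tangent line would make a half-turn along an arbitrarily short real arc. But the widths of half-turns are bounded below, by \eqref{eq:width} and $u_t\ge tu$.

Thus $\psi$ is admissible, and Lemma \ref{lem:coord} applied to $\psi$ extends the family past $T$. We conclude that $T=\infty$.

Finally, let $\sigma^t_\alpha$ be the support functions of $\phi_t$. By \eqref{eq:sandwich}, $\sigma_\alpha^t/t$ converges uniformly to the support function of the corresponding boundary path of $h$. The two agree in the boundary directions. So the rescaled convex curves converge uniformly to these paths, have the same asymptotes, and converge in the $C^1$ sense along open edges. Since $h$ is nodal, $\Top(\phi_t)=\Top(h)$ for large $t$.
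\end{proof}

\subsection{Gluing lines and conics}\label{sec:glue}

Put $e_1=(-1,0)$, $e_2=(0,-1)$ and $e_3=(1,1)$. For $\nu\in\R^2$, write $\mu^\nu=(\mu^{\nu_1},\mu^{\nu_2})$. Let $C$ be a trivalent tree whose vertices are alternately white ($\epsilon_v=1$) and black ($\epsilon_v=-1$). Its edges are labelled so that each vertex sees the labels $1,2,3$, and its unbounded edges start at white vertices. Let $h:C\to\R^2$ be a map, not necessarily nodal, for which the edge labelled $i$ leaves $v$ in the direction $\epsilon_ve_i$. Then $C$ has the same number $d$ of ends of each label, and $3d-2$ vertices.

Choose $a_v\in(\R^*)^2$ such that $a_{v'}=a_v\mu_e^{\nu}$ with $\mu_e<0$, for each edge $e$ from $v$ to $v'$ with direction $\nu$. Let $P_v$ be the line or conic
\[\xi\mapsto a_v\cdot\big(\xi^{\epsilon_v},(1-\xi)^{\epsilon_v}\big).\]
For $p$ inside an edge, let $P_p$ be the cylinder to which the adjacent curves $P_v$ are asymptotic along that edge.

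\begin{Lemma}\label{lem:glue}
Assume that over each point of $\R^2$, the curves $P_p$ have no common end and meet in $(\CC^*)^2$ only at transversal real double points. For large $t$, there is a rational $\binom{d-1}2$-nodal generalised Harnack curve $\phi$ of degree $d$ in $\CC P^2$ such that each $P_p$ is approximated by a part of $t^{-h(p)}\phi$. Its nodes come from the above double points. It depends continuously on the $a_v$, and $t$ can be chosen uniformly on compact sets of data.
\end{Lemma}

\begin{proof}
Give each vertex a copy of $\CC P^1$ with the coordinates $\xi_{v,1}=\xi$, $\xi_{v,2}=1-1/\xi$ and $\xi_{v,3}=1/(1-\xi)$. Near $\xi_{v,i}=0$ we have $P_v\sim a_v\kappa_i\,\xi_{v,i}^{-\epsilon_ve_i}$, where $\kappa_i\in\{\pm1\}^2$ depends only on $i$. For an edge $e$ labelled $i$ with $h(v')-h(v)=l_e\nu$, identify the two copies by
\[\xi_{v,i}\,\xi_{v',i}=q_e:=t^{-l_e}/\mu_e<0 .\]
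This identification preserves the orientation of $\R P^1$. The ends of $C$, with directions $\nu_j$, become real points $p_j$ of a single line. Put $\phi=A\prod_j(\xi-p_j)^{-\nu_j}$ with $A\in(\R^*)^2$.

Let $R_v$ be the domain where $|\xi_{v,i}|\ge|q_e|^{1/2}$ for all bounded edges $e$ at $v$. These domains cover $\CC P^1$. The ends beyond $e$ satisfy $\xi_{v,i}(p_j)=O(q_e)$, and their directions sum to $\epsilon_ve_i$. So on $R_v$, the map $\phi$ is a constant times $(1+o(1))P_v$. We compare the constants on the circles $R_v\cap R_{v'}$ and find that, for a suitable $A$,
\[\phi=(1+o(1))\,t^{h(v)}P_v\qquad\text{uniformly on every }R_v .\]
In particular, the $3d$ points at infinity are distinct.

On each $P_v$ we have $d\log w/d\log z=\xi/(\xi-1)$. A generic real value of $\gamma$ therefore has $3d-2$ real preimages, all of the same local degree on $\R P^1$. As $\deg\gamma\le3d-2$, the map $\gamma$ is totally real and $\phi$ is an immersion. Being an immersion of $\CC P^1$, it is birational onto its image.

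A small generic change of the lengths makes $h$ nodal. All its crossings are then unimodular, so there are $\binom{d-1}2$ of them. By Bernstein's theorem, this is also the total number of double points among the $P_p$. Each of these gives a hyperbolic node of $\phi$, and the genus formula leaves room for no other singularity.
\end{proof}

\section{Generalised Harnack curves with several hyperbolic nodes}\label{sec:main}

\subsection{Main statements}

Orient $\R\oC$ as the boundary of $S^\circ$. Following \cite{Ar}, a tangency between two real branches is \textbf{direct} if their orientations agree and \textbf{inverse} otherwise. A generic regular homotopy in $(\R^*)^2$ is a sequence of triple point moves, direct tangency moves and inverse tangency moves.

\begin{Theorem}\label{thm:moves}
Let $\phi$ be a $\delta$-nodal generalised Harnack curve, with $\Delta$ and $\delta$ arbitrary. Let $h$ be a spine of a small generic perturbation of $\phi$.
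\begin{itemize}
\item[a)] The type $\Top(\phi)$ is obtained from $\Top(h)$ by triple point moves and direct tangency moves inside $(\R^*)^2$.
\item[b)] If at least $\delta-1$ components intersect themselves, then $\Top(\phi)=\Top(h)$.
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{thm:two}
Let $\delta\le2$ and let $\Delta$ be arbitrary. The types of $\delta$-nodal generalised Harnack curves with Newton polygon $\Delta$ are exactly the types of nodal tropical Harnack curves with Newton polygon $\Delta$ and cogenus $\delta$.
\end{Theorem}

For $\delta=1$, the tropical types are listed in \cite[\S4.1]{La}, and we recover \cite[Theorem 4]{La}. For $\delta=2$, they are read from the finitely many regular subdivisions of $\Delta$ that satisfy the Harnack rule and have parallelograms of total area $2$. We do not give a closed formula for their number.

\begin{Theorem}\label{thm:three}
For every $\delta\ge3$, there is a rational $\delta$-nodal generalised Harnack curve whose type is not that of any nodal tropical Harnack curve.
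\end{Theorem}

For $\delta=3$, our example has one self-intersecting component. So $\delta-1$ cannot be replaced by $\delta-2$ in Theorem \ref{thm:moves}.

Recall that $\exists\R$ is the class of problems that reduce in polynomial time to the solvability over $\R$ of a system of integer polynomial equations and inequalities. We encode a type in $\R P^2$ by the cell decomposition cut out by the curve and the three axes.

\begin{Theorem}\label{thm:univ}
Consider the types of immersed circles in $\R P^2$ with $\binom{d-1}2$ double points, for varying $d$.
\begin{itemize}
\item[a)] Deciding whether such a type is realised by a generalised Harnack curve of degree $d$ is $\exists\R$-complete.
\item[b)] Every finite simplicial complex is a homotopy retract of the space of generalised Harnack curves of degree $d$ realising some such type.
\end{itemize}
\end{Theorem}

In particular, unless $\mathrm{NP}=\exists\R$, the realisable types cannot be characterised by any combinatorial objects that have polynomial size and can be checked in polynomial time.

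\subsection{Proofs}

\subsubsection{Tangencies}

\begin{Lemma}\label{lem:inverse}
If $\phi$ is $\delta$-nodal, no curve $\phi_t$ of Proposition \ref{prop:flow} has an inverse tangency.
\end{Lemma}

\begin{proof}
Suppose that $\phi_t$ has one. It is given by two vertices $\alpha,\beta$ with $\theta(\alpha)=\theta(\beta)$, and two directions $\vt_\alpha,\vt_\beta$ at these vertices that are opposite in $\R^2$. Let $I\subset[-\pi,\pi]$ be the largest interval around $0$ on which
\[H_t(\vt)=\sigma^t_\alpha(\vt_\alpha+\vt)+\sigma^t_\beta(\vt_\beta+\vt)\]
is defined. The tangency means that $H_t(0)=H_t'(0)=0$. Since $H_t+H_t''>0$, we have $H_t>0$ on $I\setminus\{0\}$. By \eqref{eq:sandwich}, $H_1(0)\le0$. As $\phi$ has no tangency, $H_1$ takes negative values. By \eqref{eq:width}, $H_1(\pm\pi)>0$ whenever it is defined.

Follow the segments of length $r$ issuing from $\alpha$ and $\beta$ in the directions $\vt_\alpha+\vt$ and $\vt_\beta+\vt$. Let $p$ and $q$ be their endpoints, and put
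\[U_t(r,\vt)=u_t(p)-u_t(\alpha)+u_t(q)-u_t(\beta).\]
This function is convex in $r$, with initial slope $H_t(\vt)$.

We claim that the segments cannot reach $\Lambda$ at a time $r>0$ with $U_1(r,\vt)\le0$. Consider the first such time. Both segments reach $\Lambda$ simultaneously, so $U_t=tU_1\le0$ there. Hence $H_t(\vt)\le0$, that is $\vt=0$. But then the segments run through $S^\circ$, and strict convexity gives $H_t(0)<0$. This proves the claim.

Let $K$ be the set of pairs $(r,\vt)$ for which both segments exist in $S$ and $U_1\le0$. It is closed by the claim, and bounded by Lemma \ref{lem:finite}. So $U_1$ attains a negative minimum on $K$. At this minimum, $H_1(\vt)<0$ and hence $|\vt|<\pi$.

By Proposition \ref{prop:S}\,c), neither segment ends transversally on a boundary edge, since shortening would decrease $U_1$. Neither runs along a boundary edge, since turning towards $\vt=0$ would decrease $U_1$. Thus $p,q\in S^\circ$, and the minimum is a critical point. This means that $x(p)=x(q)$. Moreover $\theta(p)+\theta(q)=2\theta(\alpha)=0$ in $\R^2/2\Z^2$. Therefore $\phi(p)=\phi(\bar q)$, with $p$ and $\bar q$ in different halves of $\oC$. This is a singular point with non-real branches, a contradiction.
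\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moves}]
By Lemma \ref{lem:coord}, we may perturb $\phi$ so that Proposition \ref{prop:spine} applies, without changing its type. The family $\phi_t$ is a regular homotopy from $\Top(\phi)$ to $\Top(h)$. The points at infinity stay distinct along it, and it has no inverse tangency by Lemma \ref{lem:inverse}. A small generic perturbation of this homotopy proves a).

For b), we show that all $\phi_t$ are $\delta$-nodal. Otherwise, let $t_0$ be the first failure. By Lemma \ref{lem:emb}, the set of self-intersecting components does not depend on $t$. So for $t<t_0$, if we discard one self-crossing on each of these components, at most one node remains.

Two branches meeting at a singular point of $\phi_{t_0}$ still meet for $t$ slightly smaller than $t_0$, with the same total multiplicity. Hence they are real. Three branches through one point would give three nodes, of which at most one can be discarded. This is impossible. So some singular point consists of two tangent branches. The same count shows that they lie on one component, that the tangency is simple, and that this component has no other self-intersection. This contradicts Lemma \ref{lem:emb}.
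\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
If $\delta\ge1$, some component intersects itself by Lemma \ref{lem:emb}. So Theorem \ref{thm:moves}\,b) applies to every $\delta$-nodal curve with $\delta\le2$.

Conversely, Theorem \ref{thm:lang} realises $\Top(h)$ by an immersed curve of cogenus $\delta$. This curve has $b_\Delta$ distinct points at infinity and no isolated real point. It has no triple point since $\delta\le2$, so it is admissible. If $\delta\ge1$, Lemma \ref{lem:emb} excludes a tacnode and provides a hyperbolic node. If $\delta=2$, the remaining singular point is a node. It is real because it is unique, and hyperbolic by admissibility.
\end{proof}

\subsubsection{Non-tropical types}

\begin{proof}[Proof of Theorem \ref{thm:three}]
\emph{Three nodes.} Consider the curve
\[z(\xi)=\frac{\xi(\xi+9)(\xi-4)}{(\xi+6)^2(\xi-6)}=1+\frac{216-\xi^2}{(\xi+6)^2(\xi-6)},\qquad w(\xi)=z(-\xi).\]
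At the punctures $-9,-6,-4,0,4,6,9$, the orders of $(z,w)$ are
\[(1,0),\ (-2,-1),\ (0,1),\ (1,1),\ (1,0),\ (-1,-2),\ (0,1).\]
The seven points at infinity are distinct, since $w(-9)=6/5$ and $w(4)=-4$. We have $(w-1)/(z-1)=-(\xi+6)/(\xi-6)$. So the only singularity is an ordinary triple point at $(1,1)$, with preimages $\pm\sqrt{216}$ and $\infty$.

Over the denominator $\xi(\xi^2-16)(\xi^2-36)(\xi^2-81)$, the numerators of $z'/z$ and $w'/w$ are
\[A(\xi)=(\xi+4)(\xi-9)(\xi^3-6\xi^2-576\xi+1296)\qquad\text{and}\qquad B(\xi)=A(-\xi).\]
The cubic factor has its roots in $(-23,-22)$, $(2,3)$ and $(26,27)$. Hence the roots of $A$ and $B$ are real and interlace, and $\gamma=[-B:A]$ is totally real.

Let $\alpha$ be the arc going from $-9$ to $9$ through $\infty$. Its closure contains six roots of $AB$, including both endpoints, so its total curvature is $5\pi/2$. The curve $x(\alpha)$ starts in the direction $(1,0)$ and ends in the direction $(0,-1)$. It therefore turns clockwise.

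The normal bundle has degree $5$. So it has a real section vanishing at the first two preimages of the triple point along $\alpha$, but not at the third. By Lemma \ref{lem:coord}, we can push the third branch to either side of the crossing of the first two. The two choices give opposite orders of the two nodes on the middle branch. One of them yields a $3$-nodal curve on which $\alpha$ makes two loops with disjoint parameter intervals.

\emph{More nodes.} We keep the names of the slightly displaced punctures. For $p\in\{0,4\}$, multiply $w$ by $(\xi-p)/(\xi-p-\eps)$ with $\eps>0$ small. This replaces the order $(1,m)$ at $p$ by the two orders $(1,m+1)$ and $(0,-1)$. It also adds the root $p+\eps$ to $A$.

If $p=0$, then $m\ge1$ and $B$ gains a root near $p+(1+1/m)\eps$. The first old root to the right of $p$ belongs to $A$. So interlacing is preserved, and the operation can be repeated with much smaller $\eps$. If $p=4$, then $m=0$ and $(w'/w)(p)$ is close to $43/40>0$. The root $p$ of $B$ is replaced by two real roots, one on each side of $p$, at distance of order $\sqrt\eps$. Interlacing is again preserved.

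Near $z=0$, the curve consists of three graphs over the $z$-axis. The modified graph acquires a simple pole with small residue. So it crosses each of the other two exactly once, transversally and at a real point. For $p=0$, this gives two new hyperbolic nodes. For $p=4$, it gives one, because the crossing with the branch of the puncture $0$ is at $z=w=0$. In both cases the points at infinity remain distinct. Performing the first operation $k$ times, and then the second at most once, we reach every $\delta\ge3$. The arc $\alpha$ keeps its properties. The partial sums of the orders, starting from $-9$, all belong to the list
\begin{equation}\label{eq:list}
(1,0),\ (-1,-1),\ (-1,0),\ (0,k+1),\dots,(0,1),\ (1,2),\ (1,1),\ (0,-1),\ (0,0).
\end{equation}

\emph{The obstruction.} Suppose that our curve has type $\Top(h)$ with $h:C\to\R^2$. This type has $\delta=g_\Delta$ double points, so $C$ is a tree by Theorem \ref{thm:lang}. Its ends follow one another around the ribbon in the same order as our punctures. Let $\beta$ be the boundary path corresponding to $\alpha$. Each edge of $\beta$ separates an initial segment of the list of ends from the rest. By balancing, its direction belongs to \eqref{eq:list}.

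The total turning of an arc is determined by the type, so $\beta$ turns clockwise by $5\pi/2$ starting from $(1,0)$. Each of its two loops turns by more than $\pi$. Hence the edge on which the first loop closes has turned by an angle strictly between $\pi$ and $3\pi/2$. Its direction $(a,b)$ satisfies $a<0<b$, and \eqref{eq:list} contains no such vector.
\end{proof}

\subsubsection{Universality}

A \textbf{wiring diagram} $W$ consists of $k$ graphs of functions, any two of which cross exactly once, with no triple point. It has $1+k+\binom k2$ cells. Each cell has a sign vector recording the wires above which it lies. Let $\mathcal R(W)$ be the space of arrangements of $k$ cooriented lines with the same sign vectors, modulo affine maps. Adding the line at infinity identifies it with the realisation space of a uniform oriented matroid of rank $3$.

\begin{theorem}[\cite{Mn,Sh}, see {\cite[Chapter 8]{OM}}]\label{thm:mnev}
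Deciding whether $\mathcal R(W)\ne\emptyset$ is $\exists\R$-complete. Every finite simplicial complex is homotopy equivalent to some $\mathcal R(W)$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:univ}]
\emph{Step 1: doubling the wires.} Write a realisation of $W$ as lines $\ell_1,\dots,\ell_k$ with increasing slopes, cooriented upwards. Choose $X_0$ to the right of all crossings. Turn $\ell_i$ slightly about its point of abscissa $X_0+1$, in both senses. This gives two lines $i^+$ and $i^-$, with $i^+$ above $i^-$ on the left. Add a very steep increasing line $0$ that meets the others near the abscissa $X_0$.

We obtain a diagram $W'$ with $N=2k+1$ wires, ordered by slope as $1^+,1^-,\dots,k^+,k^-,0$. It depends only on $W$, and the same combinatorial rule defines it for every wiring diagram. After a shear, the lines are $Y=m_rX+b_r$ with $m_1<\dots<m_N<0$.

\emph{Step 2: a tree depending only on $N$.} Take a path $y_0,\dots,y_{9N+9}$, called the trunk. Make $y_j$ white for odd $j$, and label the edge $y_jy_{j+1}$ by $j+2\bmod3$. For $1\le r\le N$, attach a vertex $v_r$ to $y_{9r}$ by an edge labelled $3$. It is black exactly when $r$ is odd. Complete each black vertex to valence three by attaching white vertices, called caps. Complete the white vertices with unbounded edges.

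Between $y_{9r}$ and $y_{9r+9}$, the trunk uses all six directions $\pm e_i$. So we can choose positive lengths with $h(v_r)=0$ for all $r$. The edges at the $v_r$ then overlap along six rays, forming six \emph{bundles}.

We choose the lengths generically subject to this condition. Define the position of an edge labelled $i$ as $\det(e_i,h(p))$, for $p$ on the edge. Three lines with distinct labels are concurrent exactly when their positions sum to zero. Regard one extra edge at each end of the trunk as a trunk edge. The free parameters are then the positions of the trunk edges, the two at each $y_{9r}$ being opposite, and one parameter for each cap. Edges of the bundles have position zero. Each other edge leaving the trunk involves two consecutive trunk parameters. The parameter of a cap occurs only in its two unbounded edges.

Comparing these linear forms shows that only edges of the bundles share a line. It also shows that lines with three distinct labels are concurrent only at vertices. So a multiple point of $h$ other than $0$ is of one of three kinds: a crossing of two edges, a crossing of an edge with a bundle, or a vertex at which one edge of a bundle ends. Suitable rational lengths can be found in polynomial time, since there are polynomially many hyperplanes to avoid.

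\emph{Step 3: the curve.} Define $s_r\in(0,1)$ by $m_r=-s_r/(1-s_r)$. For small $\lambda>0$, let $P_{v_r}$ be the curve
\[s_rz^{\epsilon}+(1-s_r)\big(e^{-\lambda b_r}w\big)^{\epsilon}=1,\qquad \epsilon=\epsilon_{v_r}.\]
Near $(1,1)$, in the coordinates $\lambda^{-1}(\log z,\log w)$, these curves converge to the lines of $W'$. Their only other intersections are one point for each white $v_r$ and black $v_{r'}$. This point is close to $\big(s_{r'}/s_r,\,(1-s_{r'})/(1-s_r)\big)$, and these limits are pairwise distinct.

The positive constants $a_{v_r}$ extend to data as in Section \ref{sec:glue}. Indeed, the signs are consistent because the primitive directions along the path from $v_r$ to $v_{r+1}$ sum to an even vector. These directions span $\R^2$, so we can solve for the $\log|\mu_e|$ as linear functions of the $\log a_{v_r}$.

The cylinders of a bundle are level sets of one monomial. Their levels have a fixed sign and are strictly monotone in $r$. This monomial has degree one on any other curve $P_p$ over a non-zero point of the bundle. Hence Lemma \ref{lem:glue} applies, and gives a curve whose degree $d$ is linear in $k$.

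The type of this curve is determined by the order of the nodes and punctures along $\R P^1$, the signs of the crossings, the quadrants, and the order of the points on each axis. By the description above, all these data are determined by $h$, the order of the $s_r$ and the diagram $W'$. So the type is obtained by inserting $W'$ into a small disc in a picture that depends only on $k$. This rule defines a type $T(W)$ for every wiring diagram, computable in polynomial time. We have shown that $T(W)$ is realised if $\mathcal R(W)\neq\emptyset$.

\emph{Step 4: recovering the lines.} In the curve of Step 3, the wire $i^-$ lies on an arc of total curvature $\pi/2$ joining the two coordinate axes. The wires $i^+$ and $0$ lie on arcs of total curvature $\pi$, which pass through two caps and have both ends on the line at infinity. By Lemma \ref{lem:emb}, these arcs bound closed sets $E_i^-$, $E_i^+$ and $E_0$ that are convex in logarithmic coordinates. In the disc, $E_i^-$ is below its wire, while $E_i^+$ and $E_0$ are above theirs.

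By convexity, $E_i^+\cap E_i^-$ lies in the wedge between the two tangent lines, to the right of the crossing of $i^+$ and $i^-$. This wedge is strictly below a tangent line to the wire $0$. Hence
\begin{equation}\label{eq:empty}
E_0\cap E_i^+\cap E_i^-=\emptyset .
\end{equation}

Now let $W$ be arbitrary, and take any generalised Harnack curve of degree $d$ and type $T(W)$. By the genus formula, it is rational and $\binom{d-1}2$-nodal. After a sign change, a homeomorphism to $T(W)$ preserves the quadrants. The arcs carrying the wires are embedded, so they bound convex sets. The convex side of each is determined by the axes on which it ends. The diagram formed by the three arcs $0,i^+,i^-$ does not depend on $W$, so \eqref{eq:empty} still holds.

For each cell $\kappa$ of $W$, fix a node $q_\kappa$ of $W'$ that lies in $E_0$, and lies in $E_i^+$ or $E_i^-$ according to the $i$-th sign of $\kappa$, for every $i$. Any vertex of the face of $W'$ defined by these conditions will do. By \eqref{eq:empty}, the logarithmic images of the $q_\kappa$ with positive $i$-th sign and those with negative $i$-th sign have disjoint convex hulls. Separate them by the line of maximal margin.

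The resulting $k$ lines realise all sign vectors of $W$. They realise no other, since $k$ lines have at most $1+k+\binom k2$ cells. We obtain a point of $\mathcal R(W)$. So $T(W)$ is realised if and only if $\mathcal R(W)\ne\emptyset$, and the problem in a) is $\exists\R$-hard by Theorem \ref{thm:mnev}.

The problem also belongs to $\exists\R$. Take as unknowns the constant and the punctures in $\phi=A\prod(\xi-p_j)^{-\nu_j}$, the preimages of the nodes, and the zeros and poles of $\gamma$. Their interlacing and the data determining the type are expressed by a system of polynomial size.

\emph{Step 5: the retraction.} Let $\mathcal H$ be the space of curves of type $T(W)$. Those whose quadrants agree with $T(W)$ form an open and closed subset. Their nodes are canonically labelled, because the diagram in each quadrant is connected to the boundary. On this subset, Step 4 defines a continuous map to $\mathcal R(W)$. We extend it to $\mathcal H$ by a constant.

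Let $K\to\mathcal R(W)$ be a homotopy equivalence from a finite complex. Since $K$ is compact, Steps 1 and 3 can be performed with uniform constants. They give a continuous map $K\to\mathcal H$. For the resulting curves, the original lines $\ell_i$, sheared and rescaled, also separate the points $q_\kappa$ as required. Interpolating linearly between the equations of the two systems of separating lines shows that $K\to\mathcal H\to\mathcal R(W)$ is homotopic to the given equivalence. This proves b).
\end{proof}

\end{document}
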